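\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill $\square$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\pdol}{\overline{\partial}}
\newcommand{\nablaol}{\overline{\nabla}}
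\newcommand{\ve}{\varepsilon}
\newcommand{\Ou}{\Omega_{\sf univ}}
\newcommand{\Gr}{{\sf Gr}\,}
\newcommand{\QGr}{{\sf QGr}\,}
\newcommand{\Fdim}{{\sf Fdim}\,}
\newcommand{\Mod}{{\sf Mod}\,}
\newcommand{\Hol}{{\sf Hol}}
\newcommand{\Projnc}{\mathrm{Proj_{nc}}\,}

\title{Real forms and GAGA for noncommutative projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper attaches to every noetherian connected graded $\C$-algebra $R$ generated in degree one a $*$-algebra with an integrable almost complex structure in the sense of Beggs and Smith. Its holomorphic modules are exactly the quasi-coherent sheaves on $\Projnc R$, and its Dolbeault cohomology is their sheaf cohomology. This answers a question of Beggs and Smith. For Koszul domains there is a second complex structure whose $(0,q)$-forms have finite rank. For the Sklyanin planes the $*$-algebra can be taken to be a noetherian domain of finite global dimension.
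\end{abstract}

\section{Introduction}

\subsection{Philosophy}

A smooth complex projective variety can be studied through graded modules over its homogeneous coordinate ring. It can also be studied through modules with a flat $\pdol$-operator over the functions on its underlying real manifold. The theorems of Dolbeault and Koszul--Malgrange, together with Serre's GAGA \cite{Se}, say that the two methods give the same vector bundles and the same cohomology.

Each method has a noncommutative version. Artin and Zhang \cite{AZ} attach to a graded algebra $R$ a projective scheme $X=\Projnc R$, given by its category of sheaves. Beggs and Smith \cite{BS} define complex structures on a $*$-algebra $A$, holomorphic $A$-modules, and their cohomology. They ask whether the cohomology of sheaves on $X$ is the cohomology of holomorphic modules over some $A$ \cite[\S4.3]{BS}, and they propose that the two categories should be related accordingly \cite[\S7.1]{BS}.

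The first difficulty is that nothing in the definition of $X$ suggests an $A$. In the known examples a torus or a compact quantum group provides the real space in advance. For the Sklyanin algebras, which are the generic noncommutative projective planes, neither is available.

Our starting point is a classical observation. A Hermitian metric turns a holomorphic subbundle of a trivial bundle into a projection matrix $p$. The entries of such matrices separate the points of the real manifold, and they determine its complex structure through the equation $(1-p)\pdol p=0$. If $R$ is given an inner product, then every graded submodule of $R^d$ has an orthogonal projection, whether or not $R$ is commutative. We shall build $A$ from these projections and show that the same equation holds for a complex structure on $A$.

\subsection{Overview of the paper}

Throughout, $R$ is an infinite dimensional connected graded $\C$-algebra that is left and right noetherian and is generated by $R_1$. Let $\Gr R$ be the category of graded right $R$-modules, $\Fdim R$ the subcategory of sums of finite dimensional modules, and
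$$
\pi:\Gr R\longrightarrow \QGr R=\Gr R/\Fdim R
$$
the quotient functor. Objects of $\QGr R$ are {\sf quasi-coherent sheaves} on $X=\Projnc R$. The {\sf coherent} ones are the $\pi M$ with $M$ finitely generated. We put $\cO(k)=\pi R(k)$, $\cO=\cO(0)$, and $H^q(X,\cM)=\Ext^q(\cO,\cM)$.

The definitions of \cite{BS} are recalled in \S\ref{ssect.defs}. By a {\sf complex structure} we mean a differential $*$-calculus with an integrable almost complex structure, and $\Hol(A)$ denotes the category of holomorphic modules. An involution is {\sf positive} if $\sum a_i^*a_i=0$ forces every $a_i$ to be zero.

\begin{main}\label{thm.A}
For every $R$ there is a $*$-algebra $A$ with a positive involution and a complex structure, and an equivalence of categories
$$
\QGr R\longrightarrow \Hol(A),\qquad \cM\longmapsto \cM^{\an},
$$
such that
\begin{enumerate}
\item $\cO^{\an}=(A,\pdol)$;
\item $\cM$ is coherent if and only if $\cM^{\an}$ is a finitely generated projective $A$-module;
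\item there are natural isomorphisms $H^q(X,\cM)\cong H^q(\cM^{\an},\nablaol)$ for all $\cM$ and $q$.
\end{enumerate}
\end{main}

No regularity, symmetry, or supply of points is assumed. The construction depends only on an inner product on each $R_m$. An analogue of Chow's theorem follows (Corollary \ref{cor.chow}).

One cannot ask for the forms in Theorem \ref{thm.A} to be finitely generated projective modules, even when $X=\PP^1$ (Proposition \ref{prop.no.finite}). If one asks only for an embedding of categories with an identifiable image, then one can.

\begin{main}\label{thm.B}
Let $R$ be a Koszul domain and put $b_q=\dim\mathrm{Tor}^R_q(\C,\C)$. There is a strongly $\Z$-graded $*$-algebra $\bR\supset R$ with a positive involution, and there are complex structures on $\bR$ and $\bR_0$, with the following properties.
\begin{enumerate}
\item $\Omega^{0,q}\bR$ is free of rank $b_q$ on each side, and $\Omega^{0,q}\bR_0$ is a sum of $b_q$ invertible bimodules.
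\item $H^{0,q}_{\pdol}(\bR)\cong\bigoplus_{k\in\Z}H^q(X,\cO(k))$.
\item The coherent sheaves on $X$ embed fully faithfully in the holomorphic vector bundles over $\bR_0$, and the embedding preserves cohomology.
\item A holomorphic vector bundle over $\bR_0$ comes from a coherent sheaf if and only if its holomorphic subbundles satisfy the ascending chain condition.
\end{enumerate}
\end{main}

Suppose, for instance, that $R$ is also Artin--Schelter regular with Hilbert series $(1-t)^{-n-1}$, where $n\ge1$. Then $b_q=\binom{n+1}{q}$, as for $\C^{n+1}-\{0\}$, and by (2) and \cite[Thm.~8.1]{AZ} the holomorphic elements of $\bR$ are exactly the elements of $R$. Proposition \ref{prop.norm} gives an operator norm estimate that forces a holomorphic bundle to be algebraic.

The algebras in these two theorems are large. For the Sklyanin planes a much smaller one will do. Write $R^c$ for the conjugate algebra of $R$.

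\begin{main}\label{thm.C}
Let $R$ be a three-dimensional Sklyanin algebra. There is a $*$-algebra $A$ as in Theorem \ref{thm.A}, with the word ``projective'' deleted from (2), that is a noetherian domain of finite global dimension. It is the bidegree zero part of an Ore localization of $R\otimes R^c$.
\end{main}

Section \ref{sect.cs} gives a criterion for a calculus to be the antiholomorphic half of a complex structure. Section \ref{sect.gaga} defines real forms of $X$ and proves GAGA for all of them. Sections \ref{sect.bergman}, \ref{sect.koszul} and \ref{sect.skl} prove Theorems \ref{thm.A}, \ref{thm.B} and \ref{thm.C}.

\subsection{Relation to the picture proposed by Beggs and Smith}

Theorem \ref{thm.A} answers the question in \cite[\S4.3]{BS} and gives the comparison of categories and cohomology sought in \cite[\S7.1]{BS}. Theorem \ref{thm.B} gives a graded $*$-algebra, standing for the punctured cone over $X$, whose holomorphic part is $R$.

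Beggs and Smith also hope for finitely generated $*$-algebras of the classical Gelfand--Kirillov dimension. We do not prove that these exist in general. We do not construct C$^*$-completions, and we do not compute the forms of mixed type or the groups $H^{p,q}_{\pdol}$ for $p>0$.

\subsection{Relation to other work}

Earlier comparisons concern particular families. Polishchuk and Schwarz \cite{PS} treat noncommutative two-tori. The coordinate rings of quantum projective spaces are recovered from holomorphic sections in \cite{KLvS} and \cite{KM}. For irreducible quantum flag manifolds with the Heckenberger--Kolb calculus \cite{HK}, Kodaira vanishing is proved in \cite{OSR}, and Tanisaki \cite{Ta} identifies the Dolbeault cohomology of equivariant bundles with derived induction. Aschieri, Khalkhali and Landi \cite{AKL} outline a GAGA programme for the quantum projective line, where the standard calculus admits non-standard holomorphic line bundles \cite{GLMPW}.

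Andersson \cite{An} proposed to look for the analytic side of $\Projnc R$ among operators on the Hilbert spaces $R_m$, using subproduct systems \cite{SS}, and posed a GAGA problem in that setting. The modules $\Hom(R_m,M_m)$ that we use occur, for commutative $R$, in Hawkins's quantization of vector bundles \cite{Ha}. Sheaves are described as solutions of a Maurer--Cartan equation on truncated graded vector spaces in \cite{BCHR}. For a free algebra, Smith \cite{Sm} identifies $\QGr R$ with the modules over a von Neumann regular ring.

Section \ref{sect.gaga} uses known machinery: flat covers of noncommutative spaces, due to Rosenberg \cite{Ro} and Kontsevich and Rosenberg \cite{KR}, and the dictionary between corings and calculi, due to Roiter and Brzezi\'nski (see \cite{Br}). The closure operation in \S\ref{sect.bergman} is the $*$-regular closure of \cite{AG}, and our use of it is modelled on the fact that this closure is an epimorphic extension \cite{JZ}. What is new here is that flat covers exist for every $X$ on which the resulting calculus is transversal to its conjugate, and the finite rank calculus of \S\ref{sect.koszul}.

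\section{Complex structures on $*$-algebras}\label{sect.cs}

\subsection{Definitions}\label{ssect.defs}

Algebras are unital, and unadorned tensor products are over $\C$. We use right modules, as in \cite{AZ}. Our hypotheses on $R$ are left-right symmetric, so passing to opposite algebras gives the same results for the left modules of \cite{BS}.

A {\sf differential calculus} on $A$ is a differential graded algebra that has $A$ in degree zero and is generated by $A$ and $\extd A$. It is a quotient of the universal calculus $\Ou^\bullet A$, in which $\Ou^1A$ is the kernel of the multiplication $A\otimes A\to A$ and $\extd a=1\otimes a-a\otimes1$. If $A$ is a $*$-algebra, a {\sf $*$-calculus} is a calculus to which $*$ extends with $(\extd\xi)^*=\extd(\xi^*)$ and $(\xi\eta)^*=(-1)^{|\xi||\eta|}\eta^*\xi^*$. The universal calculus is one. Its involution in degree one is induced by $a\otimes b\mapsto-b^*\otimes a^*$.

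By \cite[\S\S2--3]{BS}, an integrable almost complex structure $J$ on a $*$-calculus $\Omega^\bullet A$ amounts to an algebra bigrading $\Omega^nA=\bigoplus_{p+q=n}\Omega^{p,q}A$ such that
$$
(\Omega^{p,q}A)^*=\Omega^{q,p}A\qquad\hbox{and}\qquad \extd=\pd+\pdol,
$$
where $\pd$ and $\pdol$ have bidegrees $(1,0)$ and $(0,1)$. The derivation $J$ acts on $\Omega^{p,q}A$ as $(p-q)\mathrm{i}$.

A {\sf holomorphic module} is an $A$-module $E$ with a linear map $\nablaol:E\to E\otimes_A\Omega^{0,1}A$ such that $\nablaol(xa)=\nablaol(x)a+x\otimes\pdol a$, and such that the usual extension of $\nablaol$ to $E\otimes_A\Omega^{0,\bullet}A$ has square zero. The cohomology of this complex is $H^\bullet(E,\nablaol)$. Morphisms in $\Hol(A)$ are the module maps commuting with $\nablaol$. We call $E$ a {\sf holomorphic vector bundle} if it is finitely generated and projective.

\subsection{Transversal calculi}

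On a real manifold, an involutive complex distribution is a complex structure when it is complementary to its conjugate. We need the following analogue.

\begin{defin}
Let $\Gamma^\bullet$ be a differential calculus on a $*$-algebra $A$, and let $N$ be the kernel of $\Ou^1A\to\Gamma^1$. We call $\Gamma^\bullet$ {\sf transversal} if $N+N^*=\Ou^1A$.
\end{defin}

\begin{lemma}\label{lem.trans}
If $\Gamma^\bullet$ is transversal, then $A$ has a complex structure with $(\Omega^{0,\bullet}A,\pdol)=\Gamma^\bullet$. Among these complex structures there is a largest, of which all the others are quotients.
\end{lemma}
\begin{pf}
Write $\Gamma^\bullet=\Ou^\bullet A/I$ and put $\Gamma_c^\bullet=\Ou^\bullet A/I^*$. The $*$-calculus $\Ou^\bullet A/(I\cap I^*)$ embeds in $\Gamma_c^\bullet\times\Gamma^\bullet$. The embedding is onto in degree one by transversality. It is therefore onto in every positive degree, since both factors are spanned there by products of $1$-forms. Place $\Gamma_c^p$ in bidegree $(p,0)$ and $\Gamma^q$ in bidegree $(0,q)$. This is a complex structure of the required kind.

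Every complex structure of this kind has $\Omega^1A=\Gamma_c^1\oplus\Gamma^1$. Consider the image of $\Ou^\bullet A$ in the product of all of them. It is a $*$-calculus generated by $A$, $\Gamma_c^1$ and $\Gamma^1$. It is thus bigraded, with $(0,\bullet)$-part $\Gamma^\bullet$, and $\extd=\pd+\pdol$ holds because it holds in each factor.
\end{pf}

We always take the largest complex structure. The category $\Hol(A)$ and its cohomology groups depend only on $\Gamma^\bullet$.

\section{Real forms and GAGA}\label{sect.gaga}

\subsection{Affine covers}

Let $X$ be a commutative projective variety and $\overline X$ its conjugate. The polynomial functions on the real variety $X(\C)$ are the regular functions on the affine open subset $U\subset X\times\overline X$ where $\sum z_i\bar z_i\neq0$. The projection $U\to X$ is faithfully flat, and $\pdol$ differentiates along its fibres. The fibres of $U\to\overline X$ are transversal to these. We imitate the first property now and the second in \S\ref{ssect.real}.

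\begin{defin}\label{defn.cover}
An {\sf affine cover} of $X$ is an algebra $A$ together with a graded $(R,A)$-bimodule $L=\bigoplus_{k\in\Z}L_k$, where $A$ is placed in degree zero and $L_0=A$, such that
\begin{enumerate}
\item[\rm(C1)] each $L_k$ is a finitely generated projective $A$-module;
\item[\rm(C2)] for $k\ge0$, the maps $L_{-k}\to A$ given by elements of $R_k$ generate the left $A$-module $\Hom_A(L_{-k},A)$;
\item[\rm(C3)] the functor $M\mapsto(M\otimes_RL)_0$ is exact on $\Gr R$ and vanishes precisely on $\Fdim R$.
\end{enumerate}
\end{defin}

By (C3) there is an exact faithful functor $f^*:\QGr R\to\Mod A$ with $f^*\pi M=(M\otimes_RL)_0$. It preserves direct sums, and $f^*\cO(k)=L_k$. Let $L^\vee$ be the graded $(A,R)$-bimodule with $L^\vee_k=\Hom_A(L_{-k},A)$, and put
$$
C=(L^\vee\otimes_RL)_0,\qquad e=\id_A\otimes1\in C.
$$
For $x\in A^d$ we write $ex=(ex_1,\ldots,ex_d)\in C^d$. For a submodule $K\subset A^d$ we write $KC$ for the image of $K\otimes_AC$ in $C^d$. The same notation will be used for quotients of $C$.

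Recall that an $A$-coring is a coalgebra in the category of $A$-bimodules.

\begin{lemma}\label{lem.coring}
Let $(A,L)$ be an affine cover of $X$.
\begin{enumerate}
\item The functor $f^*$ has an exact right adjoint $f_*$, and $f^*f_*=-\otimes_AC$.
\item $C$ is an $A$-coring, flat as a left module, and $f^*$ lifts to an equivalence from $\QGr R$ to the category of right $C$-comodules. The coaction on $f^*\cO=A$ is $a\mapsto ea$.
\item $C=AeA$.
\item If $M\subset R^d$ is a graded submodule and $K=f^*\pi M\subset A^d$, then $eK\subset KC$.
\end{enumerate}
\end{lemma}
\begin{pf}
(1) By (C1) and the tensor-hom adjunction,
$$
\Hom_A((M\otimes_RL)_0,E)=\Hom_{\Gr R}(M,E\otimes_AL^\vee).
$$
By (C3), this functor of $M$ inverts every map whose kernel and cokernel lie in $\Fdim R$. Hence the right side equals $\Hom(\pi M,\pi(E\otimes_AL^\vee))$, and $f_*E=\pi(E\otimes_AL^\vee)$ is the adjoint. It is exact by (C1), and the formula for $f^*f_*$ follows.

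(2) The comonad structure of $-\otimes_AC$ is a coring structure $(\Delta,\ve)$ on $C$, and this functor is exact. By Beck's theorem \cite[VI.7]{ML}, an exact faithful functor between abelian categories that has a right adjoint is comonadic. The coaction on $f^*\cO$ is obtained by applying $f^*$ to the unit $R\to L^\vee$, so it sends $1$ to $e$.

(3) The space $C$ is spanned by elements $\phi\otimes x$ with $\phi\in L^\vee_k$ and $x\in L_{-k}$. If $k\ge0$, then $\phi=\sum a_i\,\id_A\,r_i$ with $r_i\in R_k$ by (C2), so $\phi\otimes x=\sum a_ie(r_ix)$. If $k<0$, then $R_{-k}$ generates $R(-k)$ modulo $\Fdim R$, so $x=\sum r_ia_i$ with $r_i\in R_{-k}$ by (C3). In this case $\phi\otimes x=\sum\phi(r_i\cdot1)ea_i$.

(4) By (2), $K$ is a subcomodule of $A^d$.
\end{pf}

By (2), $\Delta e=e\otimes e$ and $\ve(e)=1$. We use the following facts about a coring with such an element \cite[\S\S3--4]{Br}. The tensor algebra $\Gamma^\bullet=T_A(\ker\ve)$ is a differential graded algebra with
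\begin{equation}\label{eq.roiter}
\pdol a=ea-ae,\qquad \pdol c=e\otimes c-\Delta c+c\otimes e\qquad(a\in A,\ c\in\ker\ve).
\end{equation}
The rule $\nablaol x=\delta(x)-x\otimes e$ is an isomorphism from the category of right $C$-comodules $(E,\delta)$ to the category of modules with a flat $\Gamma^\bullet$-connection.

By Lemma \ref{lem.coring}(3), $\ker\ve=\Ou^1A/N$, where $N$ is the kernel of the map $A\otimes A\to C$, $a\otimes b\mapsto aeb$. Thus $\Gamma^\bullet$ is a differential calculus on $A$.

\subsection{Real forms}\label{ssect.real}

\begin{defin}
A {\sf real form} of $X$ is an affine cover $(A,L)$ such that $A$ is a $*$-algebra and the calculus $\Gamma^\bullet$ is transversal. We give $A$ the complex structure of Lemma \ref{lem.trans}.
\end{defin}

To test transversality, let
$$
W=(A\otimes A)/(N+N^*).
$$
This is a quotient bimodule of $C$, and we again write $e$ for the class of $1\otimes1$. It has a conjugate-linear involution $aeb\mapsto b^*ea^*$. The elements $1\otimes a-a\otimes1$ generate $\Ou^1A$, so
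\begin{equation}\label{eq.test}
\hbox{$\Gamma^\bullet$ is transversal if and only if $ea=ae$ in $W$ for all $a\in A$.}
\end{equation}

\begin{theorem}\label{thm.gaga}
Let $(A,L)$ be a real form of $X$. Then $f^*$ lifts to an equivalence $\cM\mapsto\cM^{\an}$ from $\QGr R$ to $\Hol(A)$, and $\cO^{\an}=(A,\pdol)$. A sheaf $\cM$ is coherent if and only if $\cM^{\an}$ is finitely generated, in which case it is finitely presented. There are natural isomorphisms $H^q(X,\cM)\cong H^q(\cM^{\an},\nablaol)$.
\end{theorem}
\begin{pf}
Since $\Omega^{0,\bullet}A=\Gamma^\bullet$, the equivalence follows from Lemma \ref{lem.coring}(2) and the facts just recalled.

A coherent sheaf is the cokernel of a map between finite sums of sheaves $\cO(k)$, so its image is finitely presented by (C1). Any $\cM$ is the directed union of its coherent subsheaves $\cM_i$. If $f^*\cM$ is finitely generated, then $f^*\cM_i=f^*\cM$ for some $i$, and $\cM_i=\cM$ because $f^*$ is faithful.

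Put $G=f_*f^*$ and $E=f^*\cM$. The monad $G$ gives a complex
$$
0\longrightarrow\cM\longrightarrow G\cM\longrightarrow G^2\cM\longrightarrow\cdots.
$$
It becomes contractible after applying $f^*$, so it is exact. Since $f^*$ and $f_*$ are both exact, $\Ext^q(\cO,f_*F)=\Ext^q_A(A,F)=0$ for every $A$-module $F$ and $q>0$. Hence $H^\bullet(X,\cM)$ is the cohomology of the cosimplicial vector space
$$
\Hom(\cO,G^{q+1}\cM)=E\otimes_AC^{\otimes_Aq},\qquad q\ge0.
$$
Its cofaces apply the coaction to $E$, or apply $\Delta$ to one factor, or append $e$. Its codegeneracies apply $\ve$ to one factor.

As a left module $C=\Gamma^1\oplus Ae$, so $\Gamma^1$ is flat. Induction on $q$, starting from the last factor, shows that the common kernel of the codegeneracies is $E\otimes_A\Gamma^q$. By (\ref{eq.roiter}), the alternating sum of the cofaces restricts on this kernel to $\pm\nablaol$. The normalized complex computes the cohomology, which proves the last assertion.
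\end{pf}

\begin{cor}[Chow's theorem]\label{cor.chow}
The right ideals $I\subset A$ with $\pdol I\subset I\,\Omega^{0,1}A$ are exactly the right ideals $f^*\pi M$, where $M$ is a graded right ideal of $R$. In particular they are finitely generated.
\end{cor}
\begin{pf}
Since $\Gamma^1$ and $\Gamma^2$ are flat, these right ideals are the subobjects of $(A,\pdol)$.
\end{pf}

\subsection{The forms cannot be of finite type}

\begin{propos}\label{prop.no.finite}
Suppose $H^0(X,\cO(-k))=0$ for $k\gg0$. Let $A$ be any $*$-algebra with a complex structure such that $\Omega^{0,1}A$ and $\Omega^{0,2}A$ are finitely generated projective left modules. Then $\Hol(A)$ is not equivalent to $\QGr R$.
\end{propos}
\begin{pf}
The functors $-\otimes_A\Omega^{0,q}A$, $q=1,2$, are exact and preserve products. So kernels, cokernels and products in $\Hol(A)$ are computed in $\Mod A$, and a product of epimorphisms is an epimorphism.

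We show that this fails in $\QGr R$, as in Keller's example for $\PP^1$ \cite[\S4]{Kr}. Suppose the product of the epimorphisms $R_k\otimes\cO(-k)\to\cO$, $k\ge0$, is an epimorphism. Pull it back along the diagonal $\cO\to\prod_k\cO$. Because $\cO$ is noetherian and the sheaves $\cO(j)$ generate, there is an epimorphism $\cO(j_1)\oplus\cdots\oplus\cO(j_r)\to\cO$ that factors through every $R_k\otimes\cO(-k)$. Taking $k$ large shows that this map is zero. But $\cO\neq0$.
\end{pf}

\section{Every $X$ has a real form}\label{sect.bergman}

\subsection{Graded operators on $R$}

In Berezin--Toeplitz quantization a function on a projective manifold is replaced by a sequence of operators on the spaces $R_m$, and only large $m$ matters. We begin with the algebra of all such sequences.

Fix a Hermitian inner product on each $R_m$, and put $d_m=\dim R_m$. Our hypotheses give $d_m>0$ for all $m\ge0$. For vector spaces $V_m$, write $\prod'_mV_m$ for $\prod_mV_m/\bigoplus_mV_m$. Define
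$$
\bR=\bigoplus_{k\in\Z}\bR_k,\qquad \bR_k={\prod_m}'\,\Hom(R_m,R_{m+k}).
$$
Composition and adjoints make $\bR$ a graded algebra with a positive involution, and $\bR_k^*=\bR_{-k}$. Left multiplication is a graded homomorphism $R\to\bR$, which is injective if $R$ is a domain.

\begin{lemma}\label{lem.flat}
If $M\in\Gr R$ is finitely generated, then $(M\otimes_R\bR)_0=\prod'_m\Hom(R_m,M_m)$. The functor $M\mapsto(M\otimes_R\bR)_0$ is exact on $\Gr R$ and vanishes precisely on $\Fdim R$.
\end{lemma}
\begin{pf}
Send $x\otimes a$ to the sequence of maps $y\mapsto x\cdot a(y)$. This natural map is an isomorphism for $M=R(k)$. Both sides are right exact in $M$, so it is an isomorphism for finitely presented $M$, that is, for finitely generated $M$. The right side is exact in $M$, and it is zero only when $M_m=0$ for $m\gg0$. Now pass to direct limits.
\end{pf}

\subsection{The Bergman algebra}

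The {\sf Bergman projection} of a graded submodule $M\subset R^d$ is the sequence $p_M\in M_d(\bR_0)$ of orthogonal projections $R_m^d\to M_m$. By Lemma \ref{lem.flat}, $(M\otimes_R\bR)_0=p_M\bR_0^d$.

For each $k\ge1$ choose a basis $r_1,\ldots,r_d$ of $R_k$, where $d=d_k$, and define
\begin{equation}\label{eq.alpha}
\alpha_k:R^d\to R(k),\quad (x_i)\mapsto\sum r_ix_i,\qquad\qquad \beta_k:R(-k)\to R^d,\quad x\mapsto(r_ix).
\end{equation}
The cokernel of $\alpha_k$ is finite dimensional. So is the kernel of $\beta_k$, because it is a finitely generated left ideal annihilated by $R_{\ge k}$. Let $p_k$ and $p_{-k}$ be the Bergman projections of $\ker\alpha_k$ and $\mathrm{im}\,\beta_k$.

Every $a\in\bR_0$ has a Moore--Penrose inverse $a^\dagger\in\bR_0$, computed term by term. It satisfies $aa^\dagger a=a$ and $a^\dagger=(a^*a)^\dagger a^*$. If $h=h^*$, then $hh^\dagger=h^\dagger h$ and $h^\dagger hh^\dagger=h^\dagger$.

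\begin{defin}
The {\sf Bergman algebra} of $R$ is the smallest $*$-subalgebra $A\subset\bR_0$ that contains the entries of all the $p_{\pm k}$ and is closed under $a\mapsto a^\dagger$. For $k\ge0$ we put
$$
L_k=R_kA\subset\bR_k,\qquad L_{-k}=\{x\in\bR_{-k}\;|\;R_kx\subset A\}.
$$
\end{defin}

\begin{propos}\label{prop.cover}
$(A,L)$ is an affine cover of $X$.
\end{propos}
\begin{pf}
It is immediate that $L_0=A$ and that $L$ is an $(R,A)$-subbimodule of $\bR$. Let $k\ge1$. By Lemma \ref{lem.flat}, $\alpha_k$ and $\beta_k$ induce isomorphisms
$$
\bR_0^d/p_k\bR_0^d\cong\bR_k,\qquad \bR_{-k}\cong p_{-k}\bR_0^d.
$$
For an idempotent $p\in M_d(A)$ we have $A^d\cap p\bR_0^d=pA^d$. The isomorphisms therefore restrict to
\begin{equation}\label{eq.L}
A^d/p_kA^d\cong L_k,\qquad L_{-k}\cong p_{-k}A^d.
\end{equation}
This proves (C1). It also proves (C2), since the dual of a direct summand of $A^d$ is generated by the coordinate functions. It shows further that multiplication is an isomorphism $L\otimes_A\bR_0\to\bR$. Hence
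$$
(M\otimes_RL)_0\otimes_A\bR_0\cong(M\otimes_R\bR)_0
$$
naturally in $M$. The ring $A$ is von Neumann regular, so all $A$-modules are flat. In particular $\bR_0$ and $\bR_0/A$ are flat, so $\bR_0$ is faithfully flat over $A$. Now (C3) follows from Lemma \ref{lem.flat}.
\end{pf}

\begin{propos}\label{prop.real}
$(A,L)$ is a real form of $X$.
\end{propos}
\begin{pf}
Let $A'=\{a\in A\;|\;ea=ae\hbox{ in }W\}$. This is a subalgebra, and the involution on $W$ shows that it is closed under $*$. By (\ref{eq.test}) we must show that $A'=A$.

Let $p=p_{\pm k}$. By (\ref{eq.L}) and the exactness of $f^*$, the module $pA^d$ is $f^*\pi M$ with $M=\ker\alpha_k$ or $M=\mathrm{im}\,\beta_k$. Regard $e$ as a scalar matrix. Lemma \ref{lem.coring}(4) gives
\begin{equation}\label{eq.ep}
ep=pep
\end{equation}
in $M_d(C)$, and hence in $M_d(W)$. Apply the involution of $W$ and transpose. As $p=p^*$, we get $pe=pep$ in $M_d(W)$. Thus $ep=pe$, and the entries of $p$ lie in $A'$.

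Let $h=h^*\in A'$ and put $u=hh^\dagger=h^\dagger h$. Since $h(1-u)=0$,
$$
ue(1-u)=h^\dagger he(1-u)=h^\dagger eh(1-u)=0.
$$
Similarly $(1-u)eu=0$, so $ue=eu$. Therefore
$$
h^\dagger e=h^\dagger ue=h^\dagger ehh^\dagger=h^\dagger heh^\dagger=ueh^\dagger=eh^\dagger.
$$
So $h^\dagger\in A'$. The formula $a^\dagger=(a^*a)^\dagger a^*$ now shows that $A'$ is closed under $\dagger$. By the minimality of $A$ we have $A'=A$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{thm.A}.}
Apply Theorem \ref{thm.gaga} to the Bergman algebra. Its involution is positive because that of $\bR$ is. Finitely presented modules over a von Neumann regular ring are projective, which gives (2).\hfill$\square$

\medskip
The complex structure has the form promised in the introduction. For $p=p_{\pm k}$, equation (\ref{eq.ep}) says that $p\,\pdol p=\pdol p$ and $(\pdol p)p=0$. Taking conjugates gives $(\pd p)p=\pd p$ and $p\,\pd p=0$. Hence
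$$
J(\extd p)=\mathrm{i}\,(\extd p\cdot p-p\cdot\extd p),
$$
which is the classical formula for the complex structure of a Grassmannian.

\medskip\noindent{\bf Warning.}
The Bergman algebra resembles a ring of constructible functions more than a ring of continuous ones. Its elements need not be bounded sequences. Every coherent sheaf becomes a vector bundle over it, including the structure sheaf of a point.

\section{A Dolbeault complex of finite rank}\label{sect.koszul}

\subsection{The calculus}

Give $\C[z_0,\ldots,z_n]$ the inner product for which $z_i^*=\pd/\pd z_i$. If $F(z,z^*)$ is a normally ordered polynomial, then $[z_i,F]=-\pd F/\pd z_i^*$. So the classical $\pdol$-operator is a commutator. For noncommutative $R$ the commutators should be taken with {\it right} multiplications, since these commute with $R\subset\bR$.

In this section $R$ is a Koszul domain. Let $V=R_1$ have basis $z_1,\ldots,z_\nu$, and let $K_2\subset V\otimes V$ be the space of relations. Put $K_0=\C$, $K_1=V$, and
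$$
K_q=\bigcap_{i+j=q-2}V^{\otimes i}\otimes K_2\otimes V^{\otimes j}.
$$
Then $\dim K_q=b_q$, and every graded module $M$ has the free Koszul resolution $M\otimes K_\bullet\otimes R\to M$; see \cite{PP}. Note that $d_m\le d_{m+1}\le\nu d_m$. So the identity of $R_m$ factors through $R_{m+1}$, and that of $R_{m+1}$ factors through $R_m^\nu$. Hence $\bR$ is strongly graded.

For sequences $M=(M_m)$ and $M'=(M'_m)$ of finite dimensional vector spaces, define
$$
D^q(M,M')={\prod_m}'\,\Hom(M_m\otimes K_q,M'_{m+q}).
$$
These are the morphisms of a graded category. The product of $\phi\in D^q(M',M'')$ and $\psi\in D^{q'}(M,M')$ is the restriction of $\phi\circ(\psi\otimes\id)$ along $K_{q+q'}\subset K_{q'}\otimes K_q$.

An element $\Theta\in D^1(M,M)$ with $\Theta^2=0$ is the same as a graded $R$-module structure on some tail $M_{\ge m}$, two structures being identified if they agree in high degrees. We write $\mu_M$ for the element given by an $R$-module $M$, and $\mu=\mu_R$. For $R$-modules $M$ and $M'$, the formula
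\begin{equation}\label{eq.D}
\pdol\phi=\mu_{M'}\phi-(-1)^q\phi\mu_M,\qquad\phi\in D^q(M,M'),
\end{equation}
makes $D^\bullet(M,M')$ a complex.

\begin{lemma}\label{lem.ext}
If $M$ and $M'$ are finitely generated, then $H^qD^\bullet(M,M')\cong\Ext^q(\pi M,\pi M')$.
\end{lemma}
\begin{pf}
Apply $\Hom_{\Gr R}(-,M')$ to the Koszul resolution of $M_{\ge l}$. The result is the complex $\prod_{m\ge l}\Hom(M_m\otimes K_\bullet,M'_{m+\bullet})$, whose differential is (\ref{eq.D}) up to sign. The direct limit over $l$ is $D^\bullet(M,M')$. By \cite[Prop.~7.2]{AZ}, $\varinjlim_l\Ext^q_{\Gr R}(M_{\ge l},M')=\Ext^q(\pi M,\pi M')$.
\end{pf}

Using shifts to compose, we obtain differential graded algebras
$$
\bG^\bullet=\bigoplus_{k\in\Z}D^\bullet(R,R(k)),\qquad \bG_0^\bullet=D^\bullet(R,R),
$$
with $\bG^0=\bR$ and $\bG^0_0=\bR_0$. Explicitly,
\begin{equation}\label{eq.rank}
\bG^q=\bR\otimes K_q^*,\qquad\bG_0^q=\bR_q\otimes K_q^*.
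\end{equation}
The algebra $\bigoplus_qK_q^*$ commutes with $\bR$ and is generated by the basis $\xi_1,\ldots,\xi_\nu$ of $V^*$ dual to the $z_i$. If $\rho_i\in\bR_1$ is right multiplication by $z_i$, then
$$
\pdol a=\sum_i[\rho_i,a]\,\xi_i,\qquad a\in\bR.
$$
It is not yet clear that $\bG^\bullet$ is generated by $\bR$ and $\pdol\bR$. The next lemma provides both this and transversality.

\begin{lemma}\label{lem.free}
Each $R_m$ has a subspace $U_m$ such that the multiplication $U_m\otimes V\to R_{m+1}$ is injective and $d_m\le2\nu\dim U_m$.
\end{lemma}
\begin{pf}
Take $U$ maximal subject to the injectivity. Since $R$ is a domain, $U\ne0$. By maximality, for each $x\in R_m$ there is $v\neq0$ in $V$ with $xv\in UV$. So the variety
$$
\{(x,[v])\in R_m\times\PP(V)\;|\;xv\in UV\}
$$
maps onto $R_m$. Its fibres over $\PP(V)$ have dimension at most $\nu\dim U$, because $x\mapsto xv$ is injective. Hence $d_m\le\nu\dim U+\nu-1\le2\nu\dim U$.
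\end{pf}

\begin{propos}\label{prop.kos.trans}
$\bG^\bullet$ and $\bG_0^\bullet$ are transversal differential calculi on $\bR$ and $\bR_0$.
\end{propos}
\begin{pf}
An element $\sum a\otimes b$ of $\Ou^1\bR$ equals $\sum a\,\extd b$, and its image in $\bG^1$ is $\sum_j(\sum a\rho_jb)\xi_j$. So it belongs to the kernel $N$ when $\sum a\rho_jb=0$ for all $j$, and to $N^*$ when $\sum a\rho_j^*b=0$ for all $j$. The same description holds for $\bR_0$.

Fix $i$. By Lemma \ref{lem.free} there are linear maps $b_{l,m}:R_m\to U_m\subset R_m$ and $c_{l,m}:U_m\to R_m$, for $1\le l\le2\nu$, with $\sum_lc_{l,m}b_{l,m}=\id$. There are also maps $a_{l,m}:R_{m+1}\to R_m$ with
$$
a_{l,m}(uz_j)=\delta_{ij}\,c_{l,m}(u),\qquad u\in U_m.
$$
For $t\in\Z/3\Z$, let $a_l^t\in\bR_{-1}$ and $b_l^t\in\bR_0$ have the terms $a_{l,m}$ and $b_{l,m}$ when $m\equiv t$, and all other terms zero. Then $a_l^t$ vanishes on $R_m$ unless $m\equiv t+1$. On the other hand $b_l^t$ and $\rho_j^*b_l^t$ take values in degrees congruent to $t$ and $t-1$. Therefore
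$$
\sum_{l,t}a_l^tb_l^t=0,\qquad\sum_{l,t}a_l^t\rho_j^*b_l^t=0,\qquad\sum_{l,t}a_l^t\rho_jb_l^t=\delta_{ij}.
$$
So $\omega_i=\sum a_l^t\otimes b_l^t$ lies in $N^*$ and maps to $\xi_i$. It follows that $N^*$ maps onto $\bG^1$. Since $\bG^\bullet$ is generated by $\bR$ and the $\xi_i$, it is a calculus, and $N+N^*=\Ou^1\bR$.

For $s\in\bR_1$, the element $s\omega_i$ lies in $\bR_0\otimes\bR_0$ and maps to $s\xi_i$. Also $\bG_0^q=(\bG_0^1)^q$, because $\bR$ is strongly graded. The same conclusions follow for $\bG_0^\bullet$.
\end{pf}

We give $\bR$ and $\bR_0$ the resulting complex structures.

\subsection{Holomorphic vector bundles}

\begin{lemma}\label{lem.bundles}
The holomorphic vector bundles over $\bR_0$ are, up to isomorphism, the modules
$$
E=D^0(R,M),\qquad\nablaol x=\Theta x-x\mu,
$$
where $\dim M_m=O(d_m)$ and $\Theta\in D^1(M,M)$ has square zero. The morphisms from $(M,\Theta)$ to $(M',\Theta')$ are the $\phi\in D^0(M,M')$ with $\Theta'\phi=\phi\Theta$. The Dolbeault complex of $E$ is $D^\bullet(R,M)$ with the differential (\ref{eq.D}).
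\end{lemma}
\begin{pf}
An idempotent $p\in M_r(\bR_0)$ is represented by a sequence of idempotents on the spaces $R_m^r$. If $M$ is the sequence of their images, then $p\bR_0^r=D^0(R,M)$. Every $M$ with $\dim M_m=O(d_m)$ arises in this way. For such an $M$, composition gives isomorphisms
$$
E\otimes_{\bR_0}\bG_0^q\cong D^q(R,M),\qquad D^q(M,M')\cong\Hom_{\bR_0}(E,D^q(R,M')),
$$
because it does so when $M=R$.

A linear map $\nablaol:E\to D^1(R,M)$ satisfies the Leibniz rule if and only if $x\mapsto\nablaol x+x\mu$ is $\bR_0$-linear. In that case $\nablaol x=\Theta x-x\mu$ for a unique $\Theta\in D^1(M,M)$. The extension of $\nablaol$ to $D^q(R,M)$ is $\phi\mapsto\Theta\phi-(-1)^q\phi\mu$, so $\nablaol^2x=\Theta^2x$. The description of morphisms follows from the second isomorphism.
\end{pf}

A {\sf holomorphic subbundle} is a direct summand that is stable under $\nablaol$. By the lemma, the holomorphic subbundles of $E$ correspond to the graded submodules of tails of $M$, two of these being identified if they agree in high degrees.

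\medskip\noindent{\bf Proof of Theorem \ref{thm.B}.}
Part (1) is (\ref{eq.rank}), and (2) follows from Lemma \ref{lem.ext}. A finitely generated module $M$ has $\dim M_m=O(d_m)$, so it defines a holomorphic vector bundle $D^0(R,M)$. Lemmas \ref{lem.ext} and \ref{lem.bundles} show that this gives a fully faithful functor on coherent sheaves that preserves cohomology. This is (3).

For (4), let $E$ correspond to the graded $R$-module $M$. If $M$ is finitely generated, then the chain condition holds because $R$ is noetherian. If it is not, then the set $I=\{m\;|\;M_m\neq M_{m-1}V\}$ is infinite. For $I'\subset I$, take $M_m$ in the degrees $m\in I'$ and $M_{m-1}V$ in all other degrees. This is a submodule of $M$. An increasing sequence of subsets of $I$ with infinite differences gives a strictly increasing chain of holomorphic subbundles.\hfill$\square$

\subsection{An analytic criterion}

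Classically every holomorphic bundle on a projective manifold is algebraic. The commutators of Toeplitz operators with smooth symbols tend to zero as $m\to\infty$, so one expects smallness in norm to take the place of smoothness here.

Choose an inner product on $V$, and give $R_m$ the quotient inner product from $V^{\otimes m}$. Each multiplication $R_m\otimes V\to R_{m+1}$ is then a coisometry. For a matrix $\omega$ over $\bG_0^1$, let $\|\omega\|\in[0,\infty]$ be the upper limit of the operator norms of its terms. Every holomorphic vector bundle can be written as $p\bR_0^r$ with $p=p^*=p^2$ and $\nablaol=p\pdol+\omega$, where $\omega\in pM_r(\bG_0^1)p$.

\begin{propos}\label{prop.norm}
If $\|\pdol p\|^2+\|\omega\|^2<1$, then this bundle comes from a coherent sheaf on $X$. The constant $1$ cannot be increased.
\end{propos}
\begin{pf}
In the notation of Lemma \ref{lem.bundles}, $\Theta=p\mu p+\omega$. Also $p\,\pdol p=-p\mu(1-p)$. Let $y\in M_{m+1}$ be a unit vector. Since $\mu^*$ is an isometry,
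$$
1=\|p\mu^*y\|^2+\|(1-p)\mu^*y\|^2\le\|p\mu^*y\|^2+\|(\pdol p)_m\|^2.
$$
Hence $\|\Theta^*y\|\ge(1-\|(\pdol p)_m\|^2)^{1/2}-\|\omega_m\|$, which is positive for large $m$. So $\Theta:M_m\otimes V\to M_{m+1}$ is onto for large $m$, and $M$ is finitely generated. The choice $p=1$, $\omega=-\mu$ has $\|\omega\|=1$ and $\Theta=0$, and it does not come from a coherent sheaf.
\end{pf}

\section{Noetherian real forms and the Sklyanin planes}\label{sect.skl}

\subsection{Open subsets of $X\times\overline X$}

We return to the classical picture at the start of \S\ref{sect.gaga}. The {\sf conjugate algebra} is $R^c=\{r^*\;|\;r\in R\}$, where $r\mapsto r^*$ is conjugate-linear and reverses products. Let
$$
T=R\otimes R^c,\qquad T_{k,l}=R_k\otimes R^c_l,\qquad(r\otimes s^*)^*=s\otimes r^*.
$$

\begin{propos}\label{prop.ore}
Suppose $T$ is a noetherian domain. Let $\Sigma\subset T$ be a $*$-stable Ore set of non-zero bihomogeneous elements such that
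\begin{enumerate}
\item $\Sigma$ meets $T_{k,l}$ for some $k,l>0$;
\item neither $M\otimes R^c$ nor $R\otimes M'$ is $\Sigma$-torsion, whenever $M$ and $M'$ are infinite dimensional finitely generated graded modules over $R$ and $R^c$.
\end{enumerate}
Put $S=T\Sigma^{-1}$. Then $A=S_{0,0}$ and $L_k=S_{k,0}$ define a real form of $X$. The algebra $A$ is a noetherian domain, and it has finite global dimension if $R$ does.
\end{propos}
\begin{pf}
We have $T_{k,l}=R_1T_{k-1,l}=T_{k-1,l}R_1$, so (1) gives $1\in R_1S_{-1,0}$ and $1\in S_{-1,0}R_1$. Applying $*$ gives the same for $R^c$. Thus $S$ is strongly $\Z^2$-graded, and $\Mod A$ is equivalent to the category of bigraded $S$-modules. The ring-theoretic assertions follow, since $T$ has global dimension twice that of $R$.

Each $L_k$ is an invertible bimodule, and $\Hom_A(L_{-k},A)=L_k=AR_k$ for $k\ge0$. This gives (C1) and (C2). The module $(M\otimes_RL)_0$ is the bidegree zero part of $(M\otimes R^c)\Sigma^{-1}$, so (C3) follows from (1), (2) and the strong grading.

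In the same way $L'=\bigoplus_lS_{0,l}$ is an affine cover of $\Projnc R^c$. The corings of the two covers are $(L\otimes_RL)_0$ and $(L'\otimes_{R^c}L')_0$, and the involution interchanges them. So the kernel attached to the second cover is $N^*$, and $W$ is a quotient of both corings.

Let $a\in A$. Write $a=s^{-1}t$ with $s\in\Sigma$ and $s,t\in T_{k,l}$. Let $\alpha:R^d\to R(k)$ and $\alpha':(R^c)^{d'}\to R^c(l)$ be defined by bases of $R_k$ and $R^c_l$, as in (\ref{eq.alpha}). Then
$$
\ker(\alpha\otimes\alpha')=\ker\alpha\otimes(R^c)^{d'}+R^d\otimes\ker\alpha'.
$$
Localize and take bidegree zero. We obtain a map $\gamma:A^{dd'}\to S_{k,l}$ whose kernel $K$ is a sum of two submodules. Lemma \ref{lem.coring}(4) applies to one of them for the cover $L$, and to the other for the cover $L'$. Hence $eK\subset KW$.

There are scalar vectors $\hat s,\hat t\in\C^{dd'}$ with $\gamma(\hat s)=s$ and $\gamma(\hat t)=t$. Then $\hat sa-\hat t\in K$, so $\hat s\,ea-\hat t\,e\in KW$. Applying $\gamma\otimes\id_W$ gives
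$$
0=s\otimes ea-t\otimes e=s\otimes(ea-ae)\qquad\hbox{in }S_{k,l}\otimes_AW.
$$
As $S_{k,l}=sA$ is free on $s$, we get $ea=ae$. Now use (\ref{eq.test}).
\end{pf}

\begin{cor}\label{cor.centre}
If $T$ is a domain and $R$ is a finite module over its centre, then $X$ has a real form as in Proposition \ref{prop.ore}.
\end{cor}
\begin{pf}
The centre $Z$ is finitely generated, so $T$ is noetherian. Choose $j>0$ with $Z/(Z_j)$ finite dimensional, and a basis $y_i$ of $Z_j$. Let $\Sigma$ consist of the powers of $c=\sum y_i\otimes y_i^*$.

If $M$ is infinite dimensional, its support in $\mathrm{Spec}\,Z$ contains a closed point $x$ other than the vertex. The support of $M\otimes R^c$ contains $\{x\}\times\mathrm{Spec}\,Z^c$, on which $c$ restricts to $\sum y_i(x)y_i^*\neq0$. Since $Z^c$ is a domain, $M\otimes R^c$ is not $\Sigma$-torsion. The other half of (2) is symmetric.
\end{pf}

When $R$ is a commutative domain we may take $j=1$. Then $A$ is the ring of polynomial functions on $X(\C)$, so the classical real variety is a real form in our sense.

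\subsection{The Sklyanin planes}

Let $R$ be the three-dimensional Sklyanin algebra attached to an elliptic curve $E$, a line bundle $\cL$ of degree three, and a translation $\sigma$ with $\sigma^3\neq\id$. We use the following facts from \cite{ATV1}, \cite{ATV2} and \cite{AV}.
\begin{enumerate}
\item[(a)] $R$ is a noetherian domain of global dimension three.
\item[(b)] There is a central element $g\in R_3$ such that $B=R/(g)$ has components $B_k=H^0(E,\cL\otimes\sigma^*\cL\otimes\cdots\otimes(\sigma^{k-1})^*\cL)$. The product is $x\cdot y=x\otimes(\sigma^k)^*y$ for $x\in B_k$.
\item[(c)] $\QGr B$ is equivalent to the category of quasi-coherent sheaves on $E$. The point $p\in E$ corresponds to the quotient of $B$ by the sections vanishing at $p$.
\item[(d)] If $\sigma$ has finite order, then $R$ is a finite module over its centre. Otherwise $R[g^{-1}]_0$ has no non-zero finite dimensional modules.
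\end{enumerate}
The algebra $R^c$ is a Sklyanin algebra for the conjugate curve $\overline E$, with a translation of the same order.

Let $I=(g,g^*)\subset T$. The components of $T/I=B\otimes B^c$ are the spaces of sections of line bundles on $Y=E\times\overline E$, and the product multiplies one section by a translate of another. So $T/I$ is a domain, and it is noetherian by \cite{Ch} and \cite{Ke}. Since $g,g^*$ is a regular sequence of central homogeneous elements, $T$ is a noetherian domain too \cite[\S8]{ATV1}.

Let $\Sigma$ be the set of bihomogeneous elements of $T$ whose image in $T/I$ does not vanish identically on any fibre of either projection of $Y$. It is multiplicatively closed and $*$-stable, and it contains $\sum z_i\otimes z_i^*$ for a basis $z_i$ of $R_1$.

\begin{lemma}\label{lem.ore}
$\Sigma$ is an Ore set in $T$.
\end{lemma}
\begin{pf}
We first work in $T/I$. Let $s$ be in the image of $\Sigma$, and let $b$ be bihomogeneous. Let $\tau$ be the translation for which $b\cdot s'=b\otimes\tau^*s'$. In every large bidegree there is a section $s'$ with
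$$
\tau^*\mathrm{div}(s')=\mathrm{div}(s)+H,
$$
where $H$ is a general member of a very ample linear system. By Bertini's theorem $H$ is irreducible, and it is not a fibre because it is ample. So $s'$ is in the image of $\Sigma$. The section $b\cdot s'$ is divisible by $s$, so $b\cdot s'=s\cdot b'$ for some $b'$.

We lift this to $T$ by the usual Artin--Rees argument \cite[\S4.2]{MR}. Call a bigraded module torsion if each of its bihomogeneous elements is killed by an element of $\Sigma$. This property passes to subquotients and extensions. Let $s\in\Sigma$ and $Q=T/sT$. We have shown that $Q/QI$ is torsion. Since $I$ is generated by central elements, every $Q/QI^n$ is torsion.

Let $x\in Q$ be bihomogeneous. By the Artin--Rees property, $xT\cap QI^n\subset xI$ for some $n$. Choose $s'\in\Sigma$ with $xs'\in QI^n$. Then $xs'=xt$ for some $t\in I$ of the same bidegree as $s'$, and $s'-t\in\Sigma$ kills $x$. So $Q$ is torsion, which is the right Ore condition. The left one follows by applying $*$.
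\end{pf}

\begin{lemma}\label{lem.faithful}
If $\sigma$ has infinite order, then $\Sigma$ satisfies condition (2) of Proposition \ref{prop.ore}.
\end{lemma}
\begin{pf}
Let $M$ be finitely generated and infinite dimensional. Suppose $M/Mg$ is finite dimensional. Then $M$ is a finitely generated $\C[g]$-module that is not torsion. As $R[g^{-1}]$ is strongly graded, $M[g^{-1}]_0$ is a non-zero finite dimensional $R[g^{-1}]_0$-module, contrary to (d).

So $M/Mg$ corresponds to a non-zero coherent sheaf on $E$. By (c), $M$ has as a subquotient a tail $P$ of the module attached to some $p\in E$. The bihomogeneous elements of $P\otimes B^c$ are sections on the fibre $\{p\}\times\overline E$. No translate of an element of $\Sigma$ vanishes identically on that fibre, so $P\otimes B^c$ is not $\Sigma$-torsion. It is a subquotient of $M\otimes R^c$, which is therefore not $\Sigma$-torsion either. The argument for $R^c$ is the same.
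\end{pf}

\begin{lemma}\label{lem.pos}
If $t_1,\ldots,t_r\in T_{k,l}$ are not all zero, then $\sum_it_it_i^*\ne0$.
\end{lemma}
\begin{pf}
Write a non-zero homogeneous $x\in R$ as $g^ux'$ with $x'\notin(g)$. For $p\in E$, let $v_p(x)=(u,\mathrm{ord}_p\,x')\in\Z^2$, where $x'$ is read in $B$ and $\Z^2$ is ordered lexicographically. Fix $p$, and put $v=v_p$ and $v'=v_{\sigma^kp}$. By (b), $v(xy)=v(x)+v'(y)$ for $x\in R_k$.

The filtrations defined by $v$ and $v'$ have one-dimensional steps. So there are bases $x_a$ of $R_k$ and $y_b$ of $R_l$ on which $v$ and $v'$, respectively, take distinct values. Write $t_i=\sum t_i^{ab}\,x_a\otimes y_b^*$. Then
$$
\sum_it_it_i^*=\sum t_i^{ab}\,\overline{t_i^{a'b'}}\;x_ay_{b'}\otimes(x_{a'}y_b)^*.
$$
Let $w$ be the least value of $v(x_a)+v'(y_b)$ for which some $t_i^{ab}$ is non-zero. Choose a linear form $\lambda$ on $R_{k+l}$ that is non-zero on the elements of value $w$ and kills those of larger value. Apply the linear form $x\otimes y^*\mapsto\lambda(x)\overline{\lambda(y)}$ to the sum.

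A term survives only if $v(x_a)+v'(y_{b'})\le w$ and $v(x_{a'})+v'(y_b)\le w$. The two left sides add up to at least $2w$, so equality holds in both and $v(x_a)+v'(y_b)=w$. This forces $a=a'$ and $b=b'$. What remains is the sum of the numbers $|t_i^{ab}|^2|\lambda(x_ay_b)|^2$, which is positive.
\end{pf}

\noindent{\bf Proof of Theorem \ref{thm.C}.}
If $\sigma$ has finite order, use (d) and Corollary \ref{cor.centre}. Otherwise use Lemmas \ref{lem.ore} and \ref{lem.faithful}. In both cases Proposition \ref{prop.ore} gives a real form $A$ that is a noetherian domain of finite global dimension, and Theorem \ref{thm.gaga} applies to it.

Finitely many elements $a_i\in A$ can be written as $s^{-1}t_i$ with a common denominator. Then $\sum a_ia_i^*=s^{-1}(\sum t_it_i^*)(s^*)^{-1}$, so the involution is positive by Lemma \ref{lem.pos}.\hfill$\square$

\medskip\noindent{\bf A Question.}
Does a Sklyanin plane with $\sigma$ of infinite order have a real form that is a dense $*$-subalgebra of a C$^*$-algebra? By Theorem \ref{thm.gaga}, GAGA would hold for any such algebra.

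\end{document}
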